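\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Two normalized solutions by minimization on a ball]
{Two normalized solutions for a fourth-order Schr\"odinger equation by minimization on a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo and Yang on the problem
$$\Delta^2u+\mu\Delta u-\lambda u=|u|^{p-2}u\quad\text{in }\R^N,\qquad \int_{\R^N}u^2=a^2,$$
with $\mu>0$ and $L^2$-supercritical $p$. The theorem provides a radial local minimizer and a radial mountain pass solution, and describes their limits as $\mu\to0^+$. Adding $\frac{\mu^2}{8}\|u\|_2^2$ to the energy makes it weakly lower semicontinuous on radial functions. Both solutions are then minimizers on subsets of the ball $\{\|u\|_2\le a\}$. For each of them, one inequality shows both that $\|u\|_2=a$ and that $\lambda<-\mu^2/4$. The proof covers the whole explicit range of parameters, and uses no Palais--Smale sequence, minimax principle or splitting argument. A Gaussian test function shows that the solutions change sign, with no further restriction on $N$ and $p$.
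\end{abstract}

\maketitle

\section{Introduction and Main Result}

We look for pairs $(\lambda,u)\in\R\times H^2(\R^N)$ such that
\begin{equation}\label{eq}
\Delta^2u+\mu\Delta u-\lambda u=|u|^{p-2}u\quad\text{in }\R^N
\end{equation}
and $\|u\|_2=a$. Here $N\ge5$, the numbers $a,\mu>0$ are given, and
$$\bar p:=2+\frac8N<p<4^*:=\frac{2N}{N-4}.$$
These \emph{normalized solutions} are the critical points of
$$E_\mu(u)=\frac12\|\Delta u\|_2^2-\frac\mu2\|\nabla u\|_2^2-\frac1p\|u\|_p^p
\quad\text{on}\quad S_a=\{u\in H^2(\R^N):\|u\|_2=a\}.$$
Let $S_{a,r}$ be the set of radial functions in $S_a$. A \textbf{radial ground state} is a solution whose energy is least among the solutions in $S_{a,r}$, with $\lambda$ ranging over $\R$.

For $\mu\le0$, the problem was studied by Bonheure et al.\ in \cite{BCSN,BCGJ}. For $\mu>0$ and $p\le\bar p$, Boussa\"id, Fern\'andez and Jeanjean \cite{BFJ} found that compactness of minimizing sequences depends on the level being below $-a^2\mu^2/8$. For $\mu>0$ and $p>\bar p$, Luo and Yang \cite{LY} obtained two radial solutions. They follow the Pohozaev manifold scheme of Soave \cite{So}, with Palais--Smale sequences produced by Ekeland's principle and by Ghoussoub's minimax theorem.

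Two later works treat this regime without symmetry. Fern\'andez, Jeanjean, Mandel and Mari\c s \cite{FJMM} construct local minimizers. Sun, Yao and Zhang \cite{SYZ}, whose work is the closest to the present one, obtain two solutions by direct minimization and so already avoid Palais--Smale sequences. They keep the lemmas of \cite{LY} on the Pohozaev manifold, and recover compactness from a strict inequality between energy levels at different masses. Their second solution is obtained for $\mu$ sufficiently small.

The statement involves the Gagliardo--Nirenberg inequality \cite{Ni}
\begin{equation}\label{GN}
\|u\|_p^p\le C_{N,p}^p\|u\|_2^{p-q}\|\Delta u\|_2^{q},\qquad q:=p\gamma_p,\qquad \gamma_p:=\frac{N(p-2)}{4p}.
\end{equation}
The condition $\bar p<p<4^*$ means that $2<q<p$. As in \cite{LY}, put
$$\tilde C(N,p)=\frac{p}{2(q-1)C_{N,p}^p}\Big(\frac{q-2}{q-1}\Big)^{q-2},\qquad
C^*(N,p)=\frac{2^{q-2}p}{2(q-1)C_{N,p}^p}\Big(\frac{1-\gamma_p}{\gamma_p}\Big)^{\frac{q-2}2}.$$
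We write $u^t(x)=t^{N/4}u(\sqrt t\,x)$ for $t>0$, so that $\|u^t\|_2=\|u\|_2$, and we set
\begin{gather*}
R_0=\frac{q-1}{q-2}\,\mu a,\qquad A^r_{R_0}=\{u\in S_{a,r}:\|\Delta u\|_2<R_0\},\\
m_r(a,\mu)=\inf_{A^r_{R_0}}E_\mu\quad(\mu>0),\qquad
\sigma(a,\mu)=\inf_{u\in S_{a,r}}\sup_{t>0}E_\mu(u^t)\quad(\mu\ge0).
\end{gather*}

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{LY}}]\label{main}
Assume that $N\ge5$, $\bar p<p<\min\{4,4^*\}$, $a,\mu>0$ and
\begin{equation}\label{hyp}
\mu^{p\gamma_p-2}a^{p-2}<\min\{\tilde C(N,p),C^*(N,p)\}.
\end{equation}
\begin{enumerate}
\item[\textbf{(1)}] We have $m_r(a,\mu)<-a^2\mu^2/8$, and this infimum is attained at a critical point $\tilde u_\mu\in A^r_{R_0}$ of $E_\mu|_{S_a}$. The function $\tilde u_\mu$ is a radial ground state, and every radial ground state lies in $A^r_{R_0}$ and minimizes $E_\mu$ there.
\item[\textbf{(2)}] There is a critical point $\hat u_\mu$ of $E_\mu|_{S_a}$ with $E_\mu(\hat u_\mu)=\sigma(a,\mu)>0$. It is of mountain pass type, in the sense of \eqref{mp} below.
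\item[\textbf{(3)}] The functions $\tilde u_\mu$ and $\hat u_\mu$ are real, radial and sign-changing. They solve \eqref{eq} with multipliers $\tilde\lambda,\hat\lambda<-\mu^2/4$.
\item[\textbf{(4)}] As $\mu\to0^+$, we have $m_r(a,\mu)\to0^-$. Moreover $\tilde\lambda\to0^-$ and $\|\Delta\tilde u_\mu\|_2\to0$ for any choice of radial ground states $\tilde u_\mu$.
\item[\textbf{(5)}] As $\mu\to0^+$, we have $\sigma(a,\mu)\to\sigma(a,0)$. Every sequence $\mu_n\to0^+$ has a subsequence along which $\hat u_{\mu_n}\to\hat u$ in $H^2$, where $\hat u$ is a radial ground state for $\mu=0$ and $E_0(\hat u)=\sigma(a,0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LY}, the minimum in \eqref{hyp} includes a third constant $C_*(N,p)$, and the change of sign is obtained for $N<8$ and $p<\frac{2(N-2)}{N-4}$. We need neither restriction. The radius $R_0$ chosen there is smaller than ours, but $E_\mu\ge0$ between the two radii, so the level $m_r$ and its minimizers are the same. The passage to a subsequence in (5) is implicit in the statement of \cite{LY} and explicit in its proof; note that $-\hat u_\mu$ has the same properties as $\hat u_\mu$.
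\end{remark}

Let us describe the difficulty and how it is avoided. Even for radial functions, weak limits can lose mass, and the term $-\frac\mu2\|\nabla u\|_2^2$ destroys the weak lower semicontinuity of $E_\mu$. We therefore work with
\begin{equation}\label{I}
I_\mu(u):=E_\mu(u)+\frac{\mu^2}8\|u\|_2^2=\frac12\Big\|\Big(\Delta+\frac\mu2\Big)u\Big\|_2^2-\frac1p\|u\|_p^p
\end{equation}
on the ball $B_a:=\{u\in H^2_{rad}(\R^N):\|u\|_2\le a\}$. On $S_a$ this changes the energy by a constant. But $I_\mu$ is weakly lower semicontinuous and $B_a$ is weakly closed, so the direct method applies. It remains to check that $I_\mu'(u)u<0$ at a minimizer $u$. This inequality forces $\|u\|_2=a$, and it then reads $\lambda<-\mu^2/4$. The table compares the two proofs.

\begin{center}\small
\begin{tabular}{|p{2.7cm}|p{6.1cm}|p{5.1cm}|}
\hline
Step & In \cite{LY} & Here\\ \hline
$m_r<-a^2\mu^2/8$ & estimates for truncated Bessel functions & H\"older's inequality\\ \hline
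First solution & Pohozaev manifold, Ekeland's principle, a Palais--Smale lemma & minimum on a weakly compact set\\ \hline
Second solution & augmented functional, minimax theorem, a second Palais--Smale lemma & weak limit of a minimizing sequence\\ \hline
Limit of $\hat u_\mu$ & separate theory for $\mu=0$, a third compactness argument & the lemma that gives existence\\ \hline
Change of sign & a theorem of \cite{BCSN} & one Gaussian test function\\ \hline
\end{tabular}
\end{center}

\smallskip
Several ingredients are borrowed. Minimization on the $L^2$-ball is due to Bieganowski and Mederski \cite{BM}; see \cite{BMS} for polyharmonic equations and \cite{BDS} for a second-order problem with two solutions. The identity \eqref{I}, and test functions with frequencies near $|\xi|^2=\mu/2$, are used in \cite{BFJ,LY,FJMM} to estimate energy levels. The use of dilations goes back to Jeanjean \cite{Je}, and differentiating the maximum along a fiber is a standard device of the Nehari method \cite{SW}. The estimates in Lemma \ref{geo} and in \eqref{neg} are variants of computations in \cite{LY,SYZ}. The simplification comes from minimizing $I_\mu$, rather than $E_\mu$, on the ball.

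Section 2 contains the elementary lemmas. Section 3 bounds $m_r(a,\mu)$, Section 4 solves the minimization problem for the second solution, and Section 5 completes the proof.

\medskip
\noindent\textbf{Notations:} Functions of $x$ are real-valued, $H=H^2_{rad}(\R^N)$, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. Solutions are weak solutions. The unitary Fourier transform is $\mathcal F$.

\section{Preliminaries}

Besides \eqref{GN} and $\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2$, we use the radial bound of Strauss \cite{St},
\begin{equation}\label{strauss}
|u(x)|\le C|x|^{-\frac{N-1}2}\|u\|_{H^1}\qquad(u\in H,\ x\ne0),
\end{equation}
and its standard consequence that the embedding $H\hookrightarrow L^p(\R^N)$ is compact.

Fix $a>0$ and define $R$, which does not depend on $\mu$, by
$$C_{N,p}^p\,a^{p-q}R^{q-2}=\frac p{2(q-1)}.$$
Then $\mu^{q-2}a^{p-2}=\frac{p}{2(q-1)C_{N,p}^p}(\mu a/R)^{q-2}$, so \eqref{hyp} is equivalent to
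\begin{equation}\label{adm}
R_0<R\qquad\text{and}\qquad\frac{\mu^2a^2}4<\frac{1-\gamma_p}{\gamma_p}R^2 .
\end{equation}
From now on $\mu\ge0$ satisfies \eqref{adm}; in particular $\mu a<R$. The value $\mu=0$ is allowed in Sections 2 and 4. We have $\|\Delta u^t\|_2=t\|\Delta u\|_2$ and
\begin{equation}\label{fib}
E_\mu(u^t)=\frac{t^2}2\|\Delta u\|_2^2-\frac{\mu t}2\|\nabla u\|_2^2-\frac{t^q}p\|u\|_p^p .
\end{equation}
Hence $t\frac{d}{dt}E_\mu(u^t)=t\frac{d}{dt}I_\mu(u^t)=P_\mu(u^t)$, where
$$P_\mu(u):=\|\Delta u\|_2^2-\frac\mu2\|\nabla u\|_2^2-\gamma_p\|u\|_p^p .$$

\begin{lemma}\label{geo}
Let $u\in B_a$ and $d=\|\Delta u\|_2$. Then
\begin{align}
qE_\mu(u)-P_\mu(u)&\ge\frac{q-2}2\,d(d-R_0),\label{g1}\\
\min\{E_\mu(u),P_\mu(u)\}&\ge\frac{q-2}{2(q-1)}\,d(d-R_0)\qquad\text{if }d\le R.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{g1} equals $\frac{q-2}2d^2-\frac{q-1}2\mu\|\nabla u\|_2^2$, and $\|\nabla u\|_2^2\le ad$. If $d\le R$, then \eqref{GN} gives $\|u\|_p^p\le\frac p{2(q-1)}d^2$. Thus both $E_\mu(u)$ and $P_\mu(u)$ are at least $\frac{q-2}{2(q-1)}d^2-\frac{\mu a}2d$.
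\end{proof}

The second solution will be found in the closed set
$$\M_\mu:=\{u\in B_a:\|\Delta u\|_2\ge R,\ P_\mu(u)=0\}.$$

\begin{lemma}\label{fiber}
For $u\in B_a\setminus\{0\}$ there is exactly one $T=T(u)>0$ with $u^T\in\M_\mu$. It maximizes $E_\mu(u^t)$ and $I_\mu(u^t)$ over $t>0$, and $P_\mu(u^t)\ge0$ for $R/\|\Delta u\|_2\le t\le T$. Locally, $T$ is the restriction of a $C^1$ function on an open subset of $H$.
\end{lemma}

\begin{proof}
Let $f(t)=E_\mu(u^t)$ and $t_0=R/\|\Delta u\|_2$. By \eqref{g2}, $f(t_0)>0$ and $f'(t_0)>0$. By \eqref{fib}, $f'$ is concave and tends to $-\infty$. So $f'$ has exactly one zero $T$ in $[t_0,\infty)$, where it passes from positive to negative values, and $f''(T)<0$. On $(0,t_0]$, concavity allows $f'$ to change sign only from negative to positive, so there $f\le\max\{f(0^+),f(t_0)\}=f(t_0)$. Thus $T$ maximizes $f$. The last assertion follows from the implicit function theorem, since $f''(T)\ne0$ and $T\|\Delta u\|_2>R$ is an open condition.
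\end{proof}

The next lemma takes us from the ball back to the sphere. It serves for both solutions.

\begin{lemma}\label{ball}
Let $u\in B_a$ satisfy $I_\mu'(u)u<0$. Suppose that $u$ is a local minimizer on $B_a$ of a functional $J$ that is $C^1$ near $u$ in $H$, and that $J'(u)=I_\mu'(u)$. Then $\|u\|_2=a$, and $u$ solves \eqref{eq} for some $\lambda<-\mu^2/4$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ we have $J((1+\varepsilon)u)<J(u)$, so $(1+\varepsilon)u\notin B_a$. Hence $\|u\|_2=a$, and there is a Lagrange multiplier $\nu$ with $I_\mu'(u)\varphi=\nu\int u\varphi$ for $\varphi\in H$. This extends to all $\varphi\in H^2(\R^N)$, because neither side changes when $\varphi$ is averaged over rotations. So \eqref{eq} holds with $\lambda=\nu-\mu^2/4$, and $\nu a^2=I_\mu'(u)u<0$.
\end{proof}

The classical Pohozaev identity is needed only to identify ground states. We include the usual proof, since we apply it for all real $\lambda$.

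\begin{lemma}\label{poh}
If $u\in H$ solves \eqref{eq} for some $\lambda\in\R$, then $P_\mu(u)=0$.
\end{lemma}

\begin{proof}
By \eqref{strauss} and interior regularity, $u\in H^4_{loc}(\R^N\setminus\{0\})$. Test \eqref{eq} with $X\cdot\nabla u$, where $X\in C_c^\infty(\R^N\setminus\{0\};\R^N)$. With summation over $i,j$, this gives
\begin{multline*}
\int\Big(\Delta u\,\big(2\partial_iX_j\,\partial_{ij}u+\Delta X\cdot\nabla u\big)-\mu\,\partial_iX_j\,\partial_iu\,\partial_ju\Big)\\
=\int\Big(\frac{|\Delta u|^2-\mu|\nabla u|^2-\lambda u^2}2-\frac{|u|^p}p\Big)\operatorname{div}X .
\end{multline*}
Take $X=(\chi(x/n)-\chi(nx))x$, with $\chi\in C_c^\infty(\R^N)$ equal to $1$ near $0$. Then $|DX|+|x||\Delta X|$ is bounded uniformly in $n$, and $|\nabla u|/|x|\in L^2$ by Hardy's inequality. By dominated convergence, the identity holds for $X=x$. Using also \eqref{eq} tested with $u$, we get $2\|\Delta u\|_2^2-\mu\|\nabla u\|_2^2=N(\frac12-\frac1p)\|u\|_p^p=2\gamma_p\|u\|_p^p$.
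\end{proof}

\begin{lemma}\label{sign}
Every solution $u\in H\setminus\{0\}$ of \eqref{eq} with $\lambda<0$ changes sign.
\end{lemma}

\begin{proof}
Otherwise we may assume $u\ge0$. Since $u$ is radial, there is $r>0$ such that $u\not\equiv0$ on $\{x_1>2r\}$. The Gaussian $G(x)=e^{-\varepsilon|x|^2/2}$ satisfies $(\Delta^2+\mu\Delta-\lambda)G=QG$, where
$$Q(x)=\varepsilon^2\big[(\varepsilon|x|^2-N-2)^2-2(N+2)\big]+\mu\varepsilon(\varepsilon|x|^2-N)-\lambda .$$
Put $\kappa=|\lambda|/4$ and fix $\varepsilon>0$ so small that $Q\ge2\kappa$ on $\R^N$. As $s\to\infty$, $Q(x-se_1)\to\infty$ uniformly on bounded sets. By \eqref{strauss}, $u$ is bounded on $\{|x|\ge r\}$, and $u^{p-2}\le\kappa$ outside a bounded set. So for all large $s$,
$$Q(x-se_1)-u(x)^{p-2}\ge\kappa\qquad\text{whenever }|x|\ge r.$$
Now test \eqref{eq} with $G(x-se_1)$, which is a constant multiple of $G(x)e^{\varepsilon sx_1}$:
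$$0=\int\big(Q(x-se_1)-u^{p-2}\big)\,uGe^{\varepsilon sx_1}
\ge\kappa e^{2\varepsilon sr}\int_{\{x_1>2r\}}uG-e^{\varepsilon sr}\int_{\{|x|<r\}}u^{p-1}.$$
The right side is positive for large $s$, a contradiction.
\end{proof}

\section{The upper bound of $m_r(a,\mu)$}

This is the only place where the condition $p<4$ is used.

\begin{lemma}\label{test}
If $\mu>0$ and $p<4$, there is $w\in A^r_{R_0}$ with $I_\mu(w)<0$. In other words, $m_r(a,\mu)<-a^2\mu^2/8$.
\end{lemma}

\begin{proof}
For $0<\delta<\mu/2$, let $\Omega$ be the shell $\{\xi:\big||\xi|^2-\frac\mu2\big|<\delta\}$. Define the real radial function $w$ by $\mathcal Fw=a|\Omega|^{-1/2}\mathbf 1_\Omega$. By Plancherel's theorem,
$$\|w\|_2=a,\qquad\|\Delta w\|_2\le\mu a<R_0,\qquad\big\|(\Delta+\tfrac\mu2)w\big\|_2\le a\delta .$$
Fix a Schwartz function $\eta$ with $\mathcal F\eta=1$ on $\{|\xi|^2\le\mu\}$. Then
$$a|\Omega|^{1/2}=\int w\eta\le\|w\|_p\|\eta\|_{p/(p-1)}.$$
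Since $|\Omega|/\delta$ is bounded below by a positive constant, $\|w\|_p^p\ge c\,\delta^{p/2}$ with $c>0$ independent of $\delta$. Hence $I_\mu(w)\le\frac{a^2}2\delta^2-\frac cp\delta^{p/2}$, which is negative for small $\delta$.
\end{proof}

\section{Compactness of minimizing sequences}

The set $\M_\mu$ is nonempty by Lemma \ref{fiber}, and \eqref{g1} gives
\begin{equation}\label{coer}
I_\mu(u)\ge E_\mu(u)\ge\frac{q-2}{2q}\|\Delta u\|_2\big(\|\Delta u\|_2-R_0\big)>0\qquad\text{for }u\in\M_\mu .
\end{equation}
Put $c_\mu=\inf_{\M_\mu}I_\mu$. We first show that minimizers have full mass, and then deduce compactness from this fact.

\begin{lemma}\label{crit}
If $u\in\M_\mu$ and $I_\mu(u)=c_\mu$, then $\|u\|_2=a$, and $u$ solves \eqref{eq} for some $\lambda<-\mu^2/4$.
\end{lemma}

\begin{proof}
We have $T(u)=1$, so $u$ minimizes $J(v):=I_\mu(v^{T(v)})$ on $B_a\setminus\{0\}$. By \eqref{fib} and Lemma \ref{fiber}, $J$ extends to a $C^1$ functional near $u$, with
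$$J'(u)=I_\mu'(u)+P_\mu(u)T'(u)=I_\mu'(u).$$
Moreover $\frac\mu2\|\nabla u\|_2^2+\gamma_p\|u\|_p^p=\|\Delta u\|_2^2\ge R^2$. Therefore, by \eqref{adm} and $\mu a<R$,
\begin{equation}\label{neg}
I_\mu'(u)u=\frac{\mu^2}4\|u\|_2^2-\frac\mu2\|\nabla u\|_2^2-(1-\gamma_p)\|u\|_p^p
\le\frac{\mu^2a^2}4-\min\Big\{1,\frac{1-\gamma_p}{\gamma_p}\Big\}R^2<0 .
\end{equation}
Now apply Lemma \ref{ball}.
\end{proof}

\begin{lemma}\label{comp}
Let $\mu_n\to\mu$, where $\mu_n,\mu\ge0$ satisfy \eqref{adm}. Let $u_n\in\M_{\mu_n}$ and $\limsup I_{\mu_n}(u_n)\le c_\mu$. Then a subsequence converges in $H^2$ to a minimizer of $I_\mu$ on $\M_\mu$.
\end{lemma}

\begin{proof}
By \eqref{coer} the sequence is bounded. Along a subsequence, $u_n\rightharpoonup u\in B_a$ in $H$ and $u_n\to u$ in $L^p$. We have $u\neq0$, because
$$\gamma_p\|u_n\|_p^p\ge\|\Delta u_n\|_2\Big(\|\Delta u_n\|_2-\frac{\mu_na}2\Big)\ge\frac{R^2}2 .$$
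Choose $t$ with $u^t\in\M_\mu$. Then $u_n^t\to u^t$ in $L^p$, and
\begin{equation}\label{weak}
(\Delta+\tfrac{\mu_n}2)u_n^t\rightharpoonup(\Delta+\tfrac\mu2)u^t\quad\text{in }L^2 .
\end{equation}
By Lemma \ref{fiber}, $I_{\mu_n}(u_n^t)\le I_{\mu_n}(u_n)$. So \eqref{I} yields
$$c_\mu\le I_\mu(u^t)\le\liminf I_{\mu_n}(u_n^t)\le\limsup I_{\mu_n}(u_n^t)\le c_\mu .$$
Thus $u^t$ is a minimizer, and $\|u\|_2=a\ge\|u_n\|_2$ by Lemma \ref{crit}. Hence $u_n\to u$ in $L^2$. Equality in the chain also shows that the norms in \eqref{weak} converge, so that convergence is strong. Together these facts give $u_n\to u$ in $H^2$. Passing to the limit, we find $u\in\M_\mu$ and $I_\mu(u)\le c_\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Proof of Theorem \ref{main}-(1),(2),(3).}

\smallskip
\noindent\textbf{(i) The local minimizer.}
The set $K=\{u\in B_a:\|\Delta u\|_2\le R\}$ is bounded, closed and convex in $H$. By \eqref{I} and the compact embedding into $L^p$, the functional $I_\mu$ attains its minimum on $K$ at some $\tilde u_\mu$. Lemma \ref{test} gives $E_\mu(\tilde u_\mu)\le I_\mu(\tilde u_\mu)<0$, so $\|\Delta\tilde u_\mu\|_2<R_0<R$ by \eqref{g2}. Thus $\tilde u_\mu$ is a local minimizer of $I_\mu$ on $B_a$, and
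$$I_\mu'(\tilde u_\mu)\tilde u_\mu=2I_\mu(\tilde u_\mu)-\Big(1-\frac2p\Big)\|\tilde u_\mu\|_p^p<0 .$$
By Lemma \ref{ball} with $J=I_\mu$, the function $\tilde u_\mu$ belongs to $A^r_{R_0}$ and solves \eqref{eq} with $\tilde\lambda<-\mu^2/4$. Since $I_\mu-E_\mu=a^2\mu^2/8$ on $S_a$,
\begin{equation}\label{mK}
E_\mu(\tilde u_\mu)=\min_{K\cap S_a}E_\mu=m_r(a,\mu)<-\frac{a^2\mu^2}8 .
\end{equation}
By Lemma \ref{poh} and \eqref{g1}, every solution in $S_{a,r}$ with negative energy lies in $A^r_{R_0}$. Hence $\tilde u_\mu$ is a radial ground state, and every radial ground state minimizes $E_\mu$ on $A^r_{R_0}$.

\smallskip
\noindent\textbf{(ii) The mountain pass solution.}
Lemma \ref{comp}, applied to a minimizing sequence with $\mu_n=\mu$, gives a minimizer $\hat u_\mu$ of $I_\mu$ on $\M_\mu$. By Lemma \ref{crit}, it lies in $S_{a,r}$ and solves \eqref{eq} with $\hat\lambda<-\mu^2/4$. By Lemma \ref{fiber} and \eqref{coer},
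\begin{equation}\label{sig}
\sigma(a,\mu)=\inf_{\M_\mu\cap S_a}E_\mu=c_\mu-\frac{a^2\mu^2}8=E_\mu(\hat u_\mu)>0 .
\end{equation}
All of this holds for $\mu=0$ as well.

For $\mu>0$, consider the paths with the endpoint conditions used in \cite{LY}:
$$\Gamma=\big\{g\in C([0,1],S_{a,r}):\ P_\mu(g(0))=0,\ E_\mu(g(0))<0,\ E_\mu(g(1))\le2m_r(a,\mu)\big\}.$$
We claim that
\begin{equation}\label{mp}
E_\mu(\hat u_\mu)=\min_{g\in\Gamma}\max_{s\in[0,1]}E_\mu(g(s)),
\end{equation}
and that $\hat u_\mu$ lies on an optimal path. Let $g\in\Gamma$. By \eqref{g1}, $\|\Delta g(0)\|_2<R$, so $T(g(0))>1$. By \eqref{mK}, $\|\Delta g(1)\|_2>R$. Then $P_\mu(g(1))<0$ by \eqref{g1}, so $T(g(1))<1$ by Lemma \ref{fiber}. Since $T$ is continuous, $g$ meets $\M_\mu$, and so $\max E_\mu\circ g\ge\sigma(a,\mu)$.

Conversely, by \eqref{fib} the function $t\mapsto E_\mu(\hat u_\mu^t)$ tends to $0$ from below as $t\to0^+$, and to $-\infty$ as $t\to\infty$. Its maximum $\sigma(a,\mu)$ is attained at $t=1$. Let $t_1\in(0,1)$ minimize it on $(0,1]$, and let $t_2>1$ be large. After reparametrization, the path $t\mapsto\hat u_\mu^t$, $t\in[t_1,t_2]$, belongs to $\Gamma$. This proves the claim.

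Finally, $\tilde u_\mu$ and $\hat u_\mu$ are real and radial by construction, and they change sign by Lemma \ref{sign}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}-(4).}
Let $\tilde u_\mu$ be any radial ground state, with multiplier $\tilde\lambda$. By (1), $\|\Delta\tilde u_\mu\|_2<\frac{q-1}{q-2}\mu a\to0$. Hence $\|\nabla\tilde u_\mu\|_2\to0$ and $\|\tilde u_\mu\|_p\to0$. So the negative numbers
$$m_r(a,\mu)=E_\mu(\tilde u_\mu)\qquad\text{and}\qquad
\tilde\lambda a^2=2E_\mu(\tilde u_\mu)-\Big(1-\frac2p\Big)\|\tilde u_\mu\|_p^p$$
tend to zero. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}-(5).}
Since $E_\mu\le E_0$, we have $\sigma(a,\mu)\le\sigma(a,0)$. Let $\mu_n\to0^+$. By \eqref{sig},
$$I_{\mu_n}(\hat u_{\mu_n})\le c_0+\frac{a^2\mu_n^2}8 .$$
By Lemma \ref{comp}, a subsequence of $(\hat u_{\mu_n})$ converges in $H^2$ to a minimizer $\hat u$ of $I_0=E_0$ on $\M_0$. Along this subsequence, $\sigma(a,\mu_n)\to E_0(\hat u)=\sigma(a,0)$. As $(\mu_n)$ was arbitrary, $\sigma(a,\mu)\to\sigma(a,0)$.

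By Lemma \ref{crit}, $\hat u\in S_{a,r}$ solves \eqref{eq} with $\mu=0$. Any such solution $v\in S_{a,r}$ satisfies $P_0(v)=0$ by Lemma \ref{poh}. Then \eqref{g2}, with $R_0=0$, shows that $\|\Delta v\|_2>R$. So $v\in\M_0$ and $E_0(v)\ge E_0(\hat u)$. Thus $\hat u$ is a radial ground state. \qed

\end{document}
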